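\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Sq}{\mathit{Sq}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{\textbf{Quadrics and odd-dimensional Lagrangian spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Y.~Li's paper \cite{li} states that Lagrangian spheres are homologically essential in a Weinstein manifold of odd complex dimension $n\geq3$ with $c_1=0$ and a cyclic dilation of small slope. For $n\equiv1\pmod4$ we give a short proof of a stronger statement, which uses neither dilations nor holomorphic curves: we replace the sphere by a quadric and apply Wu's formula. For $n\equiv3\pmod4$ we do not recover the theorem in full. In those dimensions we prove it under conditions on the tangent bundle, satisfied by all Milnor fibers with $n\geq7$, and by a separate argument for the affine cubic 3-fold.
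\end{abstract}

\section{Introduction}

Can a Lagrangian sphere $L$ in a $2n$-dimensional Weinstein manifold $M$ be null-homologous? A folklore conjecture (\cite{li}, Conjecture 1) predicts that for $n\geq2$ it cannot. For even $n$ this follows from $[L]\cdot[L]=\pm2$. For odd $n$ the self-intersection number is zero, and a finer invariant is needed.

Seidel and Solomon \cite{ss} built such an invariant from a \textit{dilation} in symplectic cohomology, and Seidel \cite{ps} used it to answer the question for sufficiently stabilized Milnor fibers. Li \cite{li} replaced dilations by the more general \textit{cyclic dilations}. His argument involves $S^1$-equivariant Viterbo functoriality, higher closed-open maps, parametrized star products and a family of annuli over a hexagon.
\bigskip

The purpose of this paper is to show that much of Li's theorem follows from elementary topology. Collapse $L$ to a node and blow the node up. This produces a manifold $N$ containing a quadric $Q$ of complex dimension $n-1=2m$. If $L$ bounds in $M$, then the class of a linear subspace $\mathbb{CP}^m\subset Q$ extends over $N$, and Wu's formula forces its self-intersection in $Q$ to be even. But this self-intersection is $m+1$ modulo 2. That is the whole proof for $n\equiv1\pmod4$.

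\textit{For $n\equiv3\pmod4$ our results fall short of Li's statement.} They include its conclusion for the Milnor fibers on which \cite{li} checks the hypotheses, apart from $T^\ast S^3$, which is covered by \cite{ps}. They do not reach every manifold satisfying those hypotheses.
\bigskip

Section \ref{section:results} states the results and compares them with earlier work. Section \ref{section:preliminary} recalls Wu classes and describes the blow-up. The proofs are in Section \ref{section:spheres}, which ends with a discussion of the cases left open. The proof for $n\equiv1\pmod4$ consists of Sections \ref{section:Wu}, \ref{section:blowup} and \ref{section:one}.

\section{Background and results}\label{section:results}

Throughout, $n=2m+1\geq3$, $\mathbb{K}$ is a field of characteristic zero, and a Lagrangian sphere is a Lagrangian submanifold diffeomorphic to $S^n$.

\subsection{Cyclic dilations}

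Let $M$ be a Liouville manifold with $c_1(M)=0$. A \textit{cyclic dilation} is a class in $\mathit{SH}^1_{S^1}(M)$ which the connecting map of the Gysin sequence sends to an invertible element of $\mathit{SH}^0(M)$. One says that $M$ has \textit{property} $(\widetilde{\mathrm{H}})$ if such a class comes from $\mathit{HF}^1_{S^1}(2\lambda)$, where $\lambda>0$ is smaller than every Reeb period and $2\lambda$ is not a period. The statement we wish to reprove is the following.

\begin{theorem}[\cite{li}, Theorem 13]\label{theorem:Li}
Let $M$ be a Weinstein manifold of dimension $2n$, with $n\geq3$ odd and $c_1(M)=0$, which has a cyclic dilation and property $(\widetilde{\mathrm{H}})$. Then every Lagrangian sphere $L\subset M$ satisfies $[L]\neq0$ in $H_n(M;\mathbb{K})$.
\end{theorem}

\subsection{Homological essentiality}

Our main result keeps only one of these hypotheses on $M$, in a weakened form.

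\begin{theorem}\label{theorem:main}
Let $M$ be any symplectic manifold of dimension $2n$, where $n\equiv1\pmod4$ and $n\geq5$. If $c_1(M)$ is even, then every Lagrangian sphere $L\subset M$ satisfies $[L]\neq0$ in $H_n(M;\F)$.
\end{theorem}

In the other odd dimensions, the same method needs more information on the tangent bundle.

\begin{theorem}\label{theorem:three}
Let $M$ be any symplectic manifold of dimension $2n$, where $n\equiv3\pmod4$ and $n\geq7$. Let $2^r$ be the largest power of $2$ dividing $n+1$. Assume one of the following:
\begin{itemize}
\item[(i)] $n+1\neq2^r$, and $c_i(M)$ is even for $1\leq i\leq2^{r-1}$;
\item[(ii)] $TM$ is stably trivial as a complex vector bundle.
\end{itemize}
Then every Lagrangian sphere $L\subset M$ satisfies $[L]\neq0$ in $H_n(M;\F)$.
\end{theorem}

A Weinstein manifold has the homotopy type of a complex of dimension at most $n$, so $H_n(M;\mathbb{Z})$ is free. An integral class which is nonzero modulo 2 is therefore nonzero over $\mathbb{K}$. Moreover, a regular level set of a holomorphic function on $\mathbb{C}^{n+1}$ has stably trivial tangent bundle. Hence:

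\begin{corollary}\label{corollary:main}
Theorem \ref{theorem:Li} holds for all $n\equiv1\pmod4$, even without the cyclic dilation and property $(\widetilde{\mathrm{H}})$. Its conclusion also holds for every Weinstein manifold as in Theorem \ref{theorem:three}, and for the Milnor fiber of every isolated hypersurface singularity of odd dimension $n\geq5$.
\end{corollary}

The hypotheses of Theorem \ref{theorem:Li} are checked in \cite{li}, using work of Zhou \cite{zz}, for the Milnor fibers
\[
M_{a,\cdots,a}=\{z_1^a+\cdots+z_{n+1}^a=1\},\qquad 2\leq a\leq n.
\]
Corollary \ref{corollary:main} misses two of them. One is $T^\ast S^3$, for which see \cite{ps}, Theorem 1.6. The other is the principal example of \cite{li}, which we treat in Section \ref{section:cubic} by means of quantum cohomology.

\begin{theorem}\label{theorem:cubic}
Every Lagrangian sphere $L\subset M_{3,3,3,3}$ satisfies $[L]\neq0$ in $H_3(M_{3,3,3,3};\mathbb{K})$.
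\end{theorem}

\subsection{Relation to earlier work}

The phenomenon behind Theorems \ref{theorem:main} and \ref{theorem:three} is classical. The quadratic form of Kervaire-Milnor \cite{km} and Browder \cite{wb} detects the normal bundle $TS^n$ of an embedded sphere when $n\neq1,3,7$. Brown and Peterson \cite{bp} defined such a form on spin manifolds of dimension $8k+2$ by a secondary cohomology operation, and Theorem \ref{theorem:main} can also be extracted from their work. Audin \cite{ma} obtained closely related obstructions to totally real embeddings in $\mathbb{C}^n$. We use none of these results. What we add is their relevance to Theorem \ref{theorem:Li}, and a direct proof involving only primary operations.

Closing up a chain bounded by $L$ with a linear subspace of the quadric cone is an idea of Smith, Thomas and Yau, who use it for $n=3$ in the proof of \cite{sty}, Theorem 2.9. Conifold transitions along null-homologous spheres were studied by Corti and Smith \cite{cs}.

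\section{Topological preliminaries}\label{section:preliminary}

Homology and cohomology have coefficients in $\F$ unless otherwise indicated.

\subsection{Wu classes}\label{section:Wu}

The total Wu class of a real vector bundle $\xi$ is $v(\xi)=\Sq^{-1}w(\xi)$. It is natural and multiplicative, so it is defined for virtual bundles as well. For a $d$-manifold $N$ without boundary, \textit{Wu's formula} (\cite{ms}, \S11) states that
\begin{equation}\label{eq:Wu}
\int_N\Sq^jx=\int_Nv_j(TN)\,x\qquad\textrm{for all }x\in H_c^{d-j}(N).
\end{equation}
The non-compact case follows from the closed one by doubling a compact domain which contains the support of $x$. If $N$ is orientable, then $v_1(TN)=0$ and $v_2(TN)=w_2(N)$.

\subsection{Blowing up a Lagrangian sphere}\label{section:blowup}

Let $C=\{z_1^2+\cdots+z_{n+1}^2=0\}\subset\mathbb{C}^{n+1}$, and let $Q\subset\mathbb{CP}^n$ be the corresponding smooth quadric. It is connected, of complex dimension $2m$. Blowing up the vertex of $C$ gives the total space of $\mathcal{O}(-1)\rightarrow Q$. The map
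\begin{equation}\label{eq:cone}
x+iy\mapsto\left(x/|x|,-|x|y\right)
\end{equation}
is a symplectomorphism from $C\setminus\{0\}$ to the complement of the zero section in $T^\ast S^n$.

Let $L$ be a Lagrangian sphere in a symplectic manifold $M$, and put $W=M\setminus L$. Let $P$ be a small open disc bundle in $\mathcal{O}(-1)\rightarrow Q$. Weinstein's neighborhood theorem and (\ref{eq:cone}) identify $P\setminus Q$ with a punctured tubular neighborhood of $L$. Define
\begin{equation}
N=W\cup P,\qquad\textrm{so that }N\setminus Q=W.
\end{equation}
Choose a compatible almost complex structure on $W$ which agrees on $P\setminus Q$ with the complex structure of $C$. It extends over $Q$, so $N$ is almost complex, and in particular oriented. Write $e\in H^2(N)$ for the class dual to $Q$. Its restriction to $Q$ is the hyperplane class $h$.

The linear subspace $\Pi=\{z_2=iz_1,\ z_4=iz_3,\ \cdots,\ z_{n+1}=iz_n\}$ lies in $C$. Let $\Lambda\cong\mathbb{CP}^m\subset Q$ be its projectivization, and let $\Sigma\subset P\setminus Q$ be a small round sphere in $\Pi$. Taking real parts is an isomorphism $\Pi\rightarrow\mathbb{R}^{n+1}$, so (\ref{eq:cone}) carries $\Sigma$ to a section of $T^\ast S^n$. Thus $\Sigma$ is homologous to $L$ in $M$.

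\begin{lemma}\label{lemma:extension}
If $[L]=0$ in $H_n(M)$, then there is a class $a\in H_c^{n-1}(N)$ such that
\begin{equation}
\int_Qa^2=m+1,\qquad\int_Qh^ma=1.
\end{equation}
\end{lemma}
\begin{proof}
By the Thom isomorphism, $H_{n+1}(M,W)\cong H_1(L)=0$, so $H_n(W)\rightarrow H_n(M)$ is injective. Hence $\Sigma$ bounds a chain in $W$. It also bounds a disc bundle over $\Lambda$ in $P$. The sum of the two chains is an $(n+1)$-cycle in $N$ which meets $Q$ transversely along $\Lambda$. Let $a$ be its Poincar\'e dual. Then $a|_Q$ is dual to $\Lambda$, and $\int_Qh^ma=\int_\Lambda h^m=1$.

The normal bundle $\nu$ of $\Lambda$ in $Q$ satisfies $\nu\oplus\mathcal{O}(2)\cong\mathcal{O}(1)^{\oplus(m+1)}$ as smooth bundles. So $w(\nu)=(1+h)^{m+1}$, and $\int_Qa^2=\int_\Lambda w_{2m}(\nu)=m+1$.
\end{proof}

\subsection{Two computations of Wu classes}

The following standard facts are needed only for Theorem \ref{theorem:three}.

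\begin{lemma}\label{lemma:line}
Let $\mathcal{E}$ be a complex line bundle with $w_2(\mathcal{E})=e$. The part of $v(\mathcal{E})^{2k+1}$ in degree $2k$ is $e^k$.
\end{lemma}
\begin{proof}
By naturality it is enough to consider $\mathcal{O}(1)\rightarrow\mathbb{CP}^{2k}$, where $v(\mathcal{E})^{2k+1}=v(T\mathbb{CP}^{2k})$. There (\ref{eq:Wu}) gives $\int v_{2k}e^k=\int\Sq^{2k}e^k=\int e^{2k}=1$.
\end{proof}

\begin{lemma}\label{lemma:Adem}
Let $\xi$ be a virtual bundle over a finite complex, with $w_i(\xi)=0$ for $0<i\leq2^r$. Then $v_j(\xi)=0$ for every $j$ not divisible by $2^{r+1}$.
\end{lemma}
\begin{proof}
Let $\mathcal{A}$ be the Steenrod algebra and $\chi$ its canonical anti-automorphism, so that $\chi(\Sq)=\Sq^{-1}$. If $u$ is the Thom class of a stable inverse of $\xi$, then $\Sq(v(\xi)u)=u$, that is, $v_j(\xi)u=\chi(\Sq^j)u$. By hypothesis $\chi(\Sq^i)u=0$ for $0<i\leq2^r$. It therefore suffices to show that $\Sq^j$ lies in the right ideal $\sum_{0<i\leq2^r}\Sq^i\mathcal{A}$.

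We argue by induction on the $2$-adic valuation $s\leq r$ of $j$. The case $j=2^s$ is clear. Otherwise $b=j-2^s$ is a positive multiple of $2^{s+1}$, and the Adem relation reads
\[
\Sq^{2^s}\Sq^b=\sum_{0\leq2c\leq2^s}\binom{b-c-1}{2^s-2c}\Sq^{j-c}\Sq^c.
\]
The coefficient for $c=0$ is odd, because the binary expansion of $b-1$ ends in $s+1$ ones. For $c>0$, the valuation of $j-c$ is less than $s$. This completes the induction.
\end{proof}

\section{Odd-dimensional spheres}\label{section:spheres}

\subsection{Dimensions $n\equiv1\pmod4$}\label{section:one}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Since $c_1(M)$ is even, $w_2(N)$ vanishes on $W=N\setminus Q$. As $H^2(N,W)$ is generated by the Thom class of $Q$, it follows that $w_2(N)$ is $0$ or $e$. On the other hand, $TN|_Q=TQ\oplus\mathcal{O}(-1)$ has first Chern class $n-2$ times the hyperplane class, which is odd on a line in $\Lambda$. Hence $w_2(N)=e$.

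Suppose that $[L]=0$, and let $a$ be as in Lemma \ref{lemma:extension}. The Cartan formula and $\Sq^1\Sq^1=0$ give $\Sq^2(a^2)=(\Sq^1a)^2=\Sq^1(a\,\Sq^1a)$. Applying (\ref{eq:Wu}) twice, we find
\begin{equation}
m+1=\int_Qa^2=\int_Nw_2(N)\,a^2=\int_N\Sq^2(a^2)=\int_N\Sq^1(a\,\Sq^1a)=0\quad\textrm{in }\F.
\end{equation}
This is a contradiction, since $m$ is even when $n\equiv1\pmod4$.
\end{proof}

\subsection{Dimensions $n\equiv3\pmod4$}

\begin{proof}[Proof of Theorem \ref{theorem:three}]
Suppose that $L$ bounds a chain. Replacing $M$ by a neighborhood of this chain, we may assume that it is the interior of a compact manifold with boundary. Let $a$ be as in Lemma \ref{lemma:extension}.

Let $\mathcal{E}\rightarrow N$ be the complex line bundle with a section vanishing transversely along $Q$. It is trivial on $W$ and restricts to $\mathcal{O}(-1)$ on $Q$. Consider the K-theory class
\begin{equation}
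\zeta=TN-(n+1)\mathcal{E}^{-1}+\mathcal{E}^{-2}-\mathcal{E}+1.
\end{equation}
On $W$ it equals $TM-n$. On $P$ it vanishes, because $P$ retracts to $Q$ and $TQ=(n+1)\mathcal{O}(1)-1-\mathcal{O}(2)$.

Since $w(\mathcal{E}^{\pm1})=1+e$ and $w(\mathcal{E}^{-2})=1$, we have $v(TN)=v(\zeta)v(\mathcal{E})^{n+2}$. For $j>0$ the product $v_j(\zeta)e$ is zero, as one factor vanishes on $P$ and the other on $W$. Lemma \ref{lemma:line} with $k=m+1$ now gives $v_{n+1}(TN)=v_{n+1}(\zeta)+e^{m+1}$. The class $a$ has degree $n-1$, so $\Sq^{n+1}a=0$, and (\ref{eq:Wu}) yields
\begin{equation}\label{eq:nonzero}
\int_Nv_{n+1}(\zeta)\,a=\int_Ne^{m+1}a=\int_Qh^ma=1.
\end{equation}

It remains to show that either hypothesis forces $v_{n+1}(\zeta)=0$. The intersection $W\cap P$ retracts onto an $S^{n-1}$-bundle $Y\rightarrow S^n$ which has $\Sigma$ as a section. Hence $H^j(Y)=0$ for $0<j<n-1$, and $H^n(Y)\rightarrow H^n(\Sigma)$ is an isomorphism. Note also that the odd Stiefel-Whitney classes of a complex virtual bundle vanish.

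Assume (i). For even $i$ with $2\leq i\leq2^r$, the class $w_i(\zeta)$ vanishes on $W$ and on $P$. Since $2^r\leq(n+1)/3$, we have $H^{i-1}(Y)=0$, so $w_i(\zeta)=0$ by Mayer-Vietoris. Lemma \ref{lemma:Adem} gives $v_{n+1}(\zeta)=0$.

Assume (ii). Then $\zeta$ itself vanishes on $W$ and on $P$. By Mayer-Vietoris in K-theory, it is pulled back from a class $\zeta'$ on the suspension of $Y$. We have $w_j(\zeta')=0$ for $0<j\leq n$, since the cohomology vanishes for $0<j<n$ and $n$ is odd. The class $w_{n+1}(\zeta')$ is detected on the suspension of $\Sigma$, which is $S^{2m+2}$. By Bott's theorem \cite{rb}, $c_{m+1}$ of a complex bundle on $S^{2m+2}$ is divisible by $m!$, which is even. Thus $w_j(\zeta)=0$ for $0<j\leq n+1$, and again $v_{n+1}(\zeta)=0$.

In both cases we have contradicted (\ref{eq:nonzero}).
\end{proof}

\subsection{The cubic 3-fold}\label{section:cubic}

In this subsection homology is integral and cohomology is rational. Let $X\subset\mathbb{CP}^4$ be the Fermat cubic and $D$ its hyperplane section at infinity. Then $X$ is simply connected, $H_2(X)=\mathbb{Z}$, $b_3(X)=10$ and $c_1(X)=2[D]$. Six lines pass through a generic point of $X$, and they are free, so the corresponding Gromov-Witten invariant is $6$.

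We use the associativity of the small quantum product, the dimension and divisor axioms \cite{mcs}, and the following two results.
\begin{itemize}
\item[(a)] Let $L$ be a null-homologous Lagrangian sphere in a closed symplectic 6-manifold $X$. Replace a neighborhood of $L$ by a small resolution of the cone $C$, with exceptional sphere $E$. For a suitable choice of resolution, the resulting manifold $Z$ has a symplectic form which is a small perturbation of that of $X$ away from $E$, and a standard K\"ahler form near $E$. Moreover $\pi_1(Z)=\pi_1(X)$ and $b_3(Z)=b_3(X)$. See \cite{sty}, Theorem 2.9 with its proof, and Theorem 2.11.
\item[(b)] Under a symplectic cut, a Gromov-Witten invariant is a sum of products of relative invariants of the two pieces. The sum runs over the splittings of a connected curve with matching contact orders. A point constraint may be placed in either piece. See \cite{lr}, Theorem D.
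\end{itemize}

\begin{proof}[Proof of Theorem \ref{theorem:cubic}]
The manifold $M_{3,3,3,3}$ is the completion of a Liouville domain in $X\setminus D$, and the backward Liouville flow moves $L$ into that domain. Since $H_3(M_{3,3,3,3})$ is free, it suffices to rule out a Lagrangian sphere $L\subset X\setminus D$ which bounds an integral chain in $X\setminus D$. Suppose there is one, and form $Z$ as in (a).

\paragraph{Step 1: Topology of $Z$.}
As $E$ has real codimension 4, the groups $H_2$ and $H^2$ of $Z$ agree with those of $Z\setminus E=X\setminus L$. Let $\eta\in H^2(Z)$ be dual to $D$. Then $c_1(Z)=2\eta$ and $\eta(E)=0$. The kernel of the surjection $H_2(X\setminus L)\rightarrow H_2(X)$ is generated by the linking sphere of $L$, which is homologous in $Z$ to $\pm E$.

Intersection with the chain bounded by $L$ defines, up to sign, an integral class $\sigma\in H^2(Z)$ with $\sigma(E)=1$. The chain misses $D$, so $\sigma|_D=0$ and $\eta\cup\sigma=0$. Let $\ell,E$ be the basis of $H_2(Z)$ dual to $\eta,\sigma$. Write $G_d$ for the genus zero invariant of $Z$ in the class $\ell+dE$ with one point constraint.

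\paragraph{Step 2: $\sum_dG_d=6$.}
This is a case of \cite{lr}, Theorem B. As that theorem is phrased for algebraic 3-folds, we repeat the dimension count. Cut $X$ and $Z$ along the boundary of a small disc bundle in $P$. In both cases the outer piece is the blow-up $(N,Q)$ of $X$ along $L$, and by (a) the two symplectic forms on it are deformation equivalent. We have $c_1(N)=2\eta-[Q]$.

Apply (b) to curves of $\eta$-degree 1, with the point constraint in $N$. Consider a connected relative curve in $N$ of $\eta$-degree $j$, meeting $Q$ at $p$ points with total multiplicity $k\geq p$. Its expected complex dimension is
\[
(2j-k)-(k-p)\leq2j-k.
\]
So in a splitting which contributes, every component in $N$ has $j\geq0$. These degrees add up to 1. The component through the point must have dimension at least 2, which forces $j=1$ and $k=0$. By connectedness it is the whole curve. Therefore the count of lines in $X$ and $\sum_dG_d$ equal the same finite sum of relative invariants of $(N,Q)$.

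\paragraph{Step 3: Associativity.}
In the quantum cohomology of $Z$, the monomial $q^{j\ell+dE}$ has degree $4j$. Nonzero classes with $j=0$ do not contribute to products with $\eta$, by the divisor axiom. Hence
\begin{equation}
\eta\ast\sigma=\sum_dd\,G_d\,q^{\ell+dE},\qquad\eta\ast\eta=\eta\cup\eta+\sum_dG_d\,q^{\ell+dE}.
\end{equation}
Choose a nonzero class $\gamma\in H^3(Z)$. Since $H^1(Z)=H^5(Z)=0$, we have $\eta\ast\gamma=0$ for degree reasons. Thus $(\sigma\ast\eta)\ast\gamma=0$, which means that $G_d=0$ for $d\neq0$. It follows that $\eta\ast\sigma=0$ and, by Step 2, that $G_0=6$. Now
\begin{equation}
0=\eta\ast(\eta\ast\sigma)=(\eta\ast\eta)\ast\sigma=(\eta\cup\eta)\ast\sigma+6q^\ell\sigma.
\end{equation}
The coefficient of $q^\ell$ in $(\eta\cup\eta)\ast\sigma$ vanishes by the divisor axiom, because $\sigma(\ell)=0$. So $\sigma=0$, contradicting $\sigma(E)=1$.
\end{proof}

\subsection{The remaining cases}

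We have not proved Theorem \ref{theorem:Li} when $n\equiv3\pmod4$ and $M$ is covered by neither Theorem \ref{theorem:three} nor Theorem \ref{theorem:cubic}. In these dimensions it is not enough to know that $c_1(M)=0$ and that $M$ has the homotopy type of an $n$-complex. The following example shows this. It uses the Lagrangian sphere of Audin-Lalonde-Polterovich \cite{alp}; compare \cite{cs,yj}.

\begin{example}
Let $n=4j-1$ and $B=(T^4)^j$. Let $V\rightarrow B$ be the external sum of $j$ copies of the $SU(2)$-bundle over $T^4$ with Euler number $1$. It has a section $s$ with a single zero $p$, and we can arrange that $s(z)=z$ in a trivialization over a Darboux chart centered at $p$. Choose a unitary connection which is trivial over this chart. For $K\gg0$, its coupling form plus $K$ times the form on $B$ is a symplectic form on the bundle of lines in $V^\ast$, and it is a product over the chart.

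Let $M$ be the open set of lines which do not annihilate $s$. It is a bundle of affine spaces over $B\setminus\{p\}$, modelled on $(V/\mathbb{C}s)^\ast$. So $\dim M=2n$, $c_1(M)=0$, and $M$ has the homotopy type of an $n$-complex. The sphere $L=\{(z,[\bar{z}]):|z|=\rho\}$ lies in $M$, and it is Lagrangian when $K\pi\rho^2$ is the area of a line in the fiber. It projects to a small sphere around $p$, which bounds in $B\setminus\{p\}$. Hence $[L]=0$ in $H_n(M;\mathbb{Z})$.
\end{example}

This manifold is not exact, so it does not contradict Theorem \ref{theorem:Li}.

\begin{remark}
One might hope to settle the remaining cases by streamlining the argument of \cite{li}, but it contains a step which we could not verify. In the proof of Proposition 52 there (Section 5.4), the boundary stratum $|p_1|=\varepsilon$ is discarded because exchanging the two boundary circles of the annulus produces the sign $(-1)^n$. The exchange also acts on the hexagon of parameters, by the reflection interchanging the sides (i), (v) and the sides (ii), (iv). Including this reflection, we obtain the sign $(-1)^{n+1}$, which forces no cancellation for odd $n$. This agrees with the formulas of \cite{li}, where the contributions of (i) and (v) differ by the factor $(-1)^{n+1}$.

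The stratum does not occur for ordinary dilations, so \cite{ps} is unaffected. We know of no counterexample to Theorem \ref{theorem:Li}, and none of our proofs depends on this remark.
\end{remark}

\end{document}
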